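# The ∂̄-dressing Method and Global Solutions of the CKP Equation for Arbitrarily Large Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for the (2+1)-dimensional Kaup–Kupershmidt (CKP) equation is studied by the $\bar\partial$-dressing method. Every real Schwartz function with zero mean in $x$ is shown to be the initial value of a global real classical solution, which vanishes at spatial infinity together with all its space derivatives. No smallness or spectral condition is imposed. The Green's function of the Lax operator jumps across the real axis, so the inverse problem couples a $\bar\partial$ problem to a nonlocal Riemann–Hilbert problem. For compactly supported data we prove that this problem is uniquely solvable at every point of space-time, even when the eigenfunctions have singularities. Uniform estimates then give decay and the extension to Schwartz data.

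## I. Introduction

Integrable equations in two space dimensions lead to two kinds of inverse problem. The KPI equation is solved by Manakov's nonlocal Riemann–Hilbert problem [1], and the KPII equation by the $\bar\partial$ problem of Ablowitz, Bar Yaacov and Fokas [2]. Both are cases of the dressing method of Zakharov and Manakov [3]. Rigorous theories were given by Wickerhauser [4] and Zhou [5].

For large potentials the eigenfunctions may be singular at so-called exceptional points. R. G. Novikov [6] enclosed these points in a contour and used holomorphic eigenfunctions inside it. Lakshtanov, Novikov and Vainberg [7] developed this device for compactly supported Schrödinger potentials and obtained Fredholm equations that are generically solvable.

We consider the CKP equation [8,9]
$$u_t=u_{5x}+5uu_{xxx}+\tfrac{25}{2}u_xu_{xx}+5u^2u_x+5u_{xxy}-5\partial_x^{-1}u_{yy}+5uu_y+5u_x\partial_x^{-1}u_y,\tag{1}$$
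where $\partial_x^{-1}=\frac12(\int_{-\infty}^x-\int_x^\infty)$. Many special solutions are known [10–12]. A formal combination of the $\bar\partial$ and Riemann–Hilbert methods for higher-order operators goes back to Jiang and Bullough [13]. We know of no earlier existence theorem for (1) with general localized data, even small ones.

Chai and Zhang [14] derived a formal solution of (1) from a pure $\bar\partial$ problem. They do not prove that this problem is solvable, and their formula for $u$ still contains the spectral parameter. They also take the Green's function to be continuous across the real axis, whereas Eq. (2) below shows a jump. The jump matters already in the linear approximation, where the $\bar\partial$ data determine $\hat u(\xi,\eta)$ only for $\eta/\xi^3\le1/4$.

Here we construct the complete transform and prove global existence for data of any size. There are two new ingredients. The first is a duality identity on Novikov's contour, which lets a positivity argument of Zhou's type work in the presence of $\bar\partial$ data and exceptional points. The second is an estimate across the exceptional region that is uniform in $(x,y)$.

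Section II states the theorem and solves the direct and inverse problems for compactly supported data. Section III proves the uniform estimates and treats Schwartz data. Section IV concludes.

## II. The (2+1)-dimensional Kaup–Kupershmidt equation

We write $p=(x,y)$, $z=z_1+iz_2$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The symbol $\partial^\alpha$ denotes a derivative in $p$.

**Theorem.** *Let $u_0\in\mathcal S(\mathbb R^2)$ be real with $\int u_0\,dx=0$, that is, $u_0=\partial_xw_0$ with $w_0\in\mathcal S(\mathbb R^2)$. There is a real function $w$ on $\mathbb R^3$ with $w|_{t=0}=w_0$ such that:*

1. *every $\partial^\alpha w$ is continuous and tends to $0$ as $|p|\to\infty$, uniformly on bounded time intervals;*
2. *$u=w_x$ is $C^1$ in $t$ and satisfies (1) at every point.*

*If $u_0$ has compact support, $w$ is given by formula (17), in terms of a linear problem that is uniquely solvable for every $(x,y,t)$.*

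The zero-mean condition is needed for a decaying classical solution. If $u_t|_{t=0}\to0$ as $x\to\infty$, then (1) gives $\partial_y^2\int u_0\,dx=0$, and hence $\int u_0\,dx=0$.

### A. Eigenfunctions and Green's function

Put
$$V=u_0\partial_x+\tfrac12u_{0,x},\qquad L=\partial_y+\partial_x^3+V,\qquad e_z=e^{i(zx+z^3y)}.$$
For a path $\gamma$ let $[\gamma]=\frac1{2\pi}\int_\gamma e_\zeta\,d\zeta$. Let $\gamma_s$ be the segment from $-|s_1|+is_2$ to $|s_1|+is_2$, and let $H$ be the Heaviside function. For nonreal $s$ the Green's function of $\partial_y+\partial_x^3$ is
$$G_s(p)=\frac{e_s(p)}{4\pi^2i}\iint\frac{e^{i(\xi x+\eta y)}}{\eta+s^3-(\xi+s)^3}\,d\xi\,d\eta .$$
We use the same letter for a kernel and for convolution with it. Integration in $\eta$ gives, for $\pm s_2>0$,
$$G_s=\pm\frac1{2\pi}\int_{\zeta_2=s_2}\big(H(\pm y)-H(|s_1|-|\zeta_1|)\big)e_\zeta\,d\zeta=\pm H(\pm y)[\mathbb R]\mp[\gamma_s].\tag{2}$$
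Thus $G_{k+i0}-G_{k-i0}=[\mathbb R]-2[\gamma_k]\ne0$. From now on $s$ ranges over the two closed half-planes. By (2), $G_s$ is real, $G_{-\bar s}=G_s$ and $G_s(-p)=-G_{-s}(p)$.

Let $\delta(s)=(a,b)=(\operatorname{Im}s,\operatorname{Im}s^3)$ and $K_s=e^{ax+by}G_s$. Integration in $\xi$ shows that, for $\kappa=0,1$, the Fourier transform in $y$ of $(\partial_x-a)^\kappa K_s$ is
$$\hat K_\kappa=\frac{\operatorname{sgn}x}{3}\sum_{\lambda^3=\eta+ib}(i\lambda)^{\kappa-2}H\big(x(\lambda_2-a)\big)e^{(i\lambda+a)x},\qquad|\hat K_\kappa|\le|\eta+ib|^{(\kappa-2)/3}.\tag{3}$$
When $a,b\to0$, the root that approaches the real axis satisfies
$$\lambda_2/a=(3s_1^2-a^2)/(3\lambda_1^2-\lambda_2^2).\tag{4}$$
So $\hat K_\kappa$ converges almost everywhere as $s\to k\pm i0$, and the bound in (3) persists.

On $X=\{g:\langle x\rangle\langle y\rangle g\in L^2\}$ define
$$A_s=\big(u_0(\partial_x-a)+\tfrac12u_{0,x}\big)K_s .$$
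Call $s$ *regular* if $1+A_s$ is invertible, and exceptional otherwise.

**Lemma 1.** *The operator $A_s$ is compact and norm-continuous in $s$ on each closed half-plane, and*
$$\|A_s\|\le C\sup\,\langle x\rangle^2\langle y\rangle^2(|u_0|+|u_{0,x}|).\tag{5}$$
*There is $R\ge2$ such that $s=\pm i0$ and all $|s|\ge R/2$ are regular, with $(1+A_s)^{-1}$ uniformly bounded.*

**Proof.** Split (3) at $|\eta|=N\ge1$. The high part maps $L^1_xL^2_y$ to $L^\infty_xL^2_y$ with norm at most $N^{-1/3}$. The low part is convolution with a bounded function, so it contributes a Hilbert–Schmidt operator to $A_s$. This proves (5) and compactness. By dominated convergence it also shows that almost everywhere convergence of $\hat K_\kappa$ implies norm convergence of $A_s$.

Let $|s|\to\infty$ with $\pm s_2>0$. Along a subsequence one of three cases occurs.

- If $|b|\to\infty$, then $\hat K_\kappa\to0$, so $A_s\to0$.
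- If $b$ converges and $|a|\to\infty$, then $\hat K_\kappa\to0$ for $x\ne0$, so again $A_s\to0$.
- If $a$ and $b$ converge, then $a=b/(3s_1^2-a^2)\to0$ and $b\to b_0$ with $\pm b_0\ge0$. The kernels converge by (3) and (4). By (2), $A_s\to VK$, where $K=e^{b_0y}G_{\mp i0}$.

It remains to show that $1+VK$ is injective. The case $b_0=0$ also covers $s=\mp i0$.

Let $g+VKg=0$ and $\phi=Kg$. Since $g\in L^1_yL^2_x$, we have $\|\phi(y)\|_{L^2_x}\to0$ as $y\to\pm\infty$. Also
$$(\partial_y-b_0+\partial_x^3)\phi=-V\phi,\qquad 2\operatorname{Re}(\bar\phi V\phi)=\partial_x(u_0|\phi|^2).$$
Hence $\|\phi(y)\|^2$ is a constant multiple of $e^{2b_0y}$. The constant must be zero, so $g=0$. ∎

Let $\chi\in C_c^\infty$ be real and equal to $1$ near $0$. The truncations $\chi(p/j)w_0$ converge to $w_0$ in $\mathcal S$. By (5), Lemma 1 holds for all large $j$ with one $R$ and one bound. **Until the last step of the proof, $w_0$ denotes such a truncation and $u_0=\partial_xw_0$. Constants $C,c$ never depend on $j$.**

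For regular $s$ and any $z\in\mathbb C$, define
$$\psi_s(z)=e_z-G_sV\psi_s(z),\qquad h_s(z,\zeta)=\frac1{2\pi}\int e_{-\zeta}\,V\psi_s(z)\,dp .$$
Since $u_0$ has compact support, these functions are entire in $z,\zeta$ and continuous in $s$. Translations commute with $G_s$, so difference quotients and (5) show that $\psi_s(z)$ is smooth in $p$. It satisfies $L\psi_s(z)=0$.

We use only the regular points listed in Lemma 1. Call $(s,z)$ *matched* if $s=z$ or if both are real.

**Lemma 2.** *For matched pairs, $\mu=e_{-z}\psi_s(z)$ satisfies*
$$|\partial^\alpha(\mu-1)|\le C_\alpha\langle z\rangle^{-1},\qquad \mu=1+\frac{iw_0}{3z}+O(|z|^{-2})\quad(z\to\infty).\tag{6}$$
*Moreover $\partial^\alpha(\mu-1)\to0$ as $|p|\to\infty$, uniformly in $j$, and locally uniformly in $z$ off the real axis. For real $s,k,l$ and every $M$,*
$$|h_z(z,-\bar z)|\le C_M\langle z_1|z|^2\rangle^{-M},\qquad|h_s(k,l)|\le C_M\langle k^3-l^3\rangle^{-M}.\tag{7}$$

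**Proof.** Put $\Gamma=e_{-z}G_se_z$, $V_z=V+izu_0$ and $g=V_z\mu$. Then $\mu=1-\Gamma g$ and $(1+V_z\Gamma)g=V_z1$. The operator $V_z\Gamma$ is unitarily equivalent to $A_s$. Differentiating and using Lemma 1 gives $\|\partial^\alpha g\|_X\le C_\alpha\langle z\rangle$. By (3),
$$\|\Gamma g\|_\infty\le C\|(1-\partial_y^2)g\|_{L^1}\int\frac{d\eta}{|\eta+z^3|^{2/3}\langle\eta\rangle^2}\le C\langle z\rangle^{-2}\|(1-\partial_y^2)g\|_X .$$
This gives the first bound in (6), and hence $g=izu_0+O(1)$ in $\mathcal S$. For large $z$ we can rewrite this as
$$g=-e_{-z}(\partial_y+\partial_x^3)\Big(e_z\frac{iw_0}{3z}\Big)+O(1).$$
Applying $\Gamma$ gives the expansion in (6).

Next, $2\pi h_s(z,\zeta)=\hat g(\xi,\eta)$ with $(\xi,\eta)=(\zeta-z,\zeta^3-z^3)$, and $\hat g=-z\xi\hat w_0+O(1)$ in $\mathcal S$. For real $z,\zeta$ we have $|\eta|\ge\frac34z^2|\xi|$. For $\zeta=-\bar z$ we have $\xi=-2z_1$ and $3|z|^2\xi=\xi^3-\eta$. In both cases $z\xi$ is polynomially bounded in $(\xi,\eta)$, and (7) follows.

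For the decay we use the Riemann–Lebesgue lemma in the forms
$$\int\phi(k)e^{\pm i(kx+k^3y)}dk\to0,\qquad\iint\phi(z)e^{-2i\operatorname{Re}(zx+z^3y)}d^2z\to0\qquad(|p|\to\infty).\tag{8}$$
These hold uniformly on precompact subsets of $L^1$, by van der Corput's lemma and by a change of variables, respectively.

By (2), $\Gamma g$ is the integral in $(\xi,y')$ of the $x$-Fourier transform of $g$ against a kernel of modulus at most $1$. For each $y'$ the $\xi$-integral tends to $0$. For real $z$ this follows from (8). For nonreal $z$ it follows from dominated convergence if $|y|\to\infty$, and from the Riemann–Lebesgue lemma if $y$ stays bounded. Uniformity holds because bounded subsets of $\mathcal S$ are precompact. The same argument applies to $\partial^\alpha g$. ∎

### B. Scattering equations and the ∂̄ problem

The operator $V$ is real and antisymmetric. With the symmetries of $G_s$, this gives
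$$h_s(z,\zeta)=-h_{-s}(-\zeta,-z),\qquad\overline{h_s(z,\zeta)}=h_s(-\bar z,-\bar\zeta),\qquad h_{-\bar s}=h_s.\tag{9}$$
If $G_r-G_s=[\gamma]$, then $(1+G_rV)\psi_s(z)=e_z+\int_\gamma h_s(z,\zeta)e_\zeta\,d\zeta$. Therefore
$$\psi_s(z)=\psi_r(z)+\int_\gamma h_s(z,\zeta)\psi_r(\zeta)\,d\zeta,\tag{10}$$
$$h_s(z,\zeta')=h_r(z,\zeta')+\int_\gamma h_s(z,\zeta)h_r(\zeta,\zeta')\,d\zeta.\tag{11}$$
By Lemma 2, $\gamma$ may be unbounded when all the variables are real.

Write $\psi(z)=\psi_z(z)$ for $|z|\ge R/2$. Take $s=z$ close to $r$ in (10). Then $\gamma$ can be taken to be two short segments, joining $r$ to $z$ and $-\bar r$ to $-\bar z$. So $\psi$ is locally Lipschitz, and only the second segment contributes to $\bar\partial\psi$:
$$\bar\partial\psi(z)=F(z)\psi(-\bar z),\qquad F(z)=\operatorname{sgn}(z_1z_2)\,h_z(z,-\bar z).\tag{12}$$
By (7), $F\in L^1\cap L^\infty$. By (9), $F(\bar z)=F(z)$ and $F(-\bar z)=-\overline{F(z)}$.

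Put $B_\gamma(\Theta,\Theta')=\int_\gamma\Theta(z)\Theta'(-z)\,dz$. Let $O$ be a region invariant under $z\mapsto-\bar z$, and let $\Theta$ and $\Theta'$ solve (12) on $O$ and $-O$ respectively. Then
$$\bar\partial[\Theta(z)\Theta'(-z)]=F(z)\Theta(-\bar z)\Theta'(-z)-F(-z)\Theta(z)\Theta'(\bar z),$$
which is odd under $z\mapsto-\bar z$. Stokes' formula gives
$$B_{\partial O}(\Theta,\Theta')=0.\tag{13}$$

Let $D_\pm$ and $\Omega_\pm$ be the upper and lower halves of $|z|<R$ and $|z|>R$. Set $\Omega=\Omega_+\cup\Omega_-$ and $I=(-R,R)$. Orient the semicircles $S_\pm$ from $-R$ to $R$, so that $S=S_+-S_-$ is the clockwise circle. Define
$$\Psi^0=\psi\ \text{ in }\Omega,\qquad\Psi^0=\psi_{+i0}\ \text{ in }D_+,\qquad\Psi^0=\psi_{R-i0}\ \text{ in }D_- .$$
For such piecewise functions, subscripts $\pm$ denote boundary values on $\mathbb R$. The superscript $o$ denotes the outer boundary value on $S$.

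For $\Phi$ in the Hardy–Smirnov space $H^2(D_\pm)$, and $z\in\overline{D_\pm}$ with $|z|\ge R/2$, set
$$(E_\pm\Phi)(z)=\Phi(z)+\int_{\gamma_z^\pm}h_z(z,\zeta)\Phi(\zeta)\,d\zeta .$$
Here $\gamma_z^+=\gamma_z$. The path $\gamma_z^-$ runs from $-R$ to the left end of $\gamma_z$, and from the right end of $\gamma_z$ to $R$. By (2) and (10), $\psi=E_\pm(\Psi^0|_{D_\pm})$.

Every $E_\pm\Phi$ solves (12). Indeed $\bar\partial_zh_z(z,\zeta)=F(z)h_z(-\bar z,\zeta)$, and the moving endpoint contributes $F(z)\Phi(-\bar z)$.

**Lemma 3 (duality).** *For $\Phi_\pm\in H^2(D_\pm)$,*
$$B_{S_+}(E_+\Phi_+,E_-\Phi_-)=B_I(\Phi_+,\Phi_-).$$

**Proof.** Deform the paths onto the semicircles. On $S_+$ define the operators with kernels
$$U(z,\zeta)=h_z(z,\zeta)H(|z_1|-|\zeta_1|),\qquad U'(z,\zeta)=h_\zeta(z,\zeta)H(|z_1|-|\zeta_1|).$$
Then $E_+=1+U$. By (9), $B_{S_+}(\Theta,E_-\Phi_-)=B_{S_+}((1-U')\Theta,\Phi_-)$.

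Equation (11), with $s=z$ and $r=\zeta'$, reads $U=U'+UU'$. Since $U$ is compact, $1-U'=(1+U)^{-1}$. The left side of the lemma therefore equals $B_{S_+}(\Phi_+,\Phi_-)$, and Cauchy's theorem moves $S_+$ to $I$. ∎

**Lemma 4.** *On $\mathbb R$ we have $\Psi^0_+=J\Psi^0_-$, where $J=1+f\ge c>0$ on $L^2(\mathbb R)$ and*
$$f(k,l)=f(-l,-k)=\overline{f(-k,-l)},\qquad|f(k,l)|\le C_M\langle k^3-l^3\rangle^{-M}.\tag{14}$$

**Proof.** Let $l^\circ=\max(|l|,R)$ and
$$T(k,l)=h_{k+i0}(k,l)H(|k|-l^\circ),\qquad T'(k,l)=h_{l^\circ+i0}(k,l)H(|k|-l^\circ).$$
For $M\ge2$ we have $\int\langle k^3-l^3\rangle^{-M}dl\le C\langle k\rangle^{-2}$. So kernels obeying the bounds in (14) form an algebra of Hilbert–Schmidt operators, and they also act on $L^\infty$.

Apply (10) with $r=+i0$. For $\Psi^0_-(k)$ the path is $\{|l|>k^\circ\}$. Using (9), and writing $\dagger$ for the $L^2$ adjoint, we get
$$\Psi^0_+=(1+T)\psi_{+i0},\qquad\Psi^0_-=(1-T'^\dagger)\psi_{+i0}.$$
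Equation (11) gives $T=T'+TT'$, so $1-T'=(1+T)^{-1}$. Hence
$$J=(1+T)(1+T)^\dagger\ge\|1-T'\|^{-2}.$$
Finally, (14) follows from (7), (9) and $J=J^\dagger$. ∎

### C. Inverse spectral problem

Let $\Sigma=\mathbb R\cup S$ and $Y=L^{4/3}(\mathbb C)\oplus L^2(\Sigma)$. For $\rho=(\rho_0,\rho_1)\in Y$ put
$$\mathcal C\rho(z)=\frac1\pi\iint\frac{\rho_0(\zeta)}{z-\zeta}d^2\zeta+\frac1{2\pi i}\int_\Sigma\frac{\rho_1(\zeta)}{\zeta-z}d\zeta,\qquad\mathcal N=\mathcal CY .$$
We use the following standard facts. The first two come from the Sobolev, trace and Rellich theorems and the $L^2$ theory of Cauchy integrals.

- $\mathcal C$ is bounded into $L^4(\mathbb C)$ and compact into $L^2_{\rm loc}(\mathbb C\setminus\Sigma)$. Its one-sided boundary values are bounded in $L^2(\Sigma)$.
- Stokes' formula holds for a product of two elements of $\mathcal N$ on each component of $\mathbb C\setminus\Sigma$.
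- An $L^4$ function with $\bar\partial$-derivative $\rho_0$ off $\Sigma$ and jump $\rho_1$ equals $\mathcal C\rho$, by Liouville's theorem.

We also use Vekua's similarity principle [15]. If $|\beta|\le|F|$, then $\sigma=\mathcal C(\beta,0)$ is continuous, $|\sigma|\le C$, and
$$\bar\partial(e^{-\sigma}n)=e^{-\sigma}(\bar\partial n-\beta n).\tag{15}$$

Let $\theta(z)=zx+z^3y-9z^5t$. The inverse problem is to find $m\in1+\mathcal N$ such that $\Psi=e^{i\theta}m$ is holomorphic in $D_\pm$ and
$$\bar\partial\Psi=F\,\Psi(-\bar z)\ \text{ in }\Omega,\qquad\Psi_+=J\Psi_-\ \text{ on }\mathbb R,\qquad\Psi^o=E_\pm(\Psi|_{D_\pm})\ \text{ on }S_\pm.\tag{16}$$
In the equations for $m$, the data $F$ and $f$ become
$$F_\theta=Fe^{-2i\operatorname{Re}\theta},\qquad f_\theta(k,l)=f(k,l)e^{i(\theta(l)-\theta(k))}.$$
By (9) and (14), the relations (16) are invariant under the involution $m^*(z)=\overline{m(-\bar z)}$.

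**Proposition 5.** *Problem (16) has exactly one solution for every $(x,y,t)\in\mathbb R^3$, and $m=m^*$.*

**Proof.** With $m=1+\mathcal C\rho$, the problem reads
$$\rho=\mathcal K(1+\mathcal C\rho),$$
where $\mathcal Km$ lists the $\bar\partial$-derivative and the jumps prescribed by (16). By (7) and (14), $\mathcal K1\in Y$.

The operator $\mathcal{KC}$ is compact on $Y$. For the jumps, the kernels are Hilbert–Schmidt. For the area part, use $\|Fn\|_{4/3}\le\|F\|_2\|n\|_4$ and approximate $F$ by bounded functions with compact support in $\Omega$.

It therefore suffices to show that a solution $n\in\mathcal N$ of the homogeneous problem vanishes. We may assume $n=n^*$. Put $\Psi=e^{i\theta}n$. Since $\theta$ is odd, $\Psi(z)\Psi(-z)=n(z)n(-z)$, so (13) applies to $\Omega_+$. Lemma 3 replaces $S_+$ by $I$, and we obtain
$$0=B_{\mathbb R}(\Psi_+,\Psi_-)=\int_{\mathbb R}(J\Psi_-)\overline{\Psi_-}\,dk\ge c\|\Psi_-\|_2^2 .$$
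Thus $\Psi_\pm=0$ on $\mathbb R$. Then $\Psi=0$ in $D_\pm$, and so $\Psi^o=0$.

Now $n$ has no jumps and $\bar\partial n=\beta n$ with $|\beta|\le|F|$. By (15), $e^{-\sigma}n$ is entire and lies in $L^4$. Hence $n=0$. Uniqueness gives $m=m^*$. ∎

The reconstruction formula is $u=w_x$, where
$$\boxed{\,w=\frac3{2\pi}\left(\int_Sm^o\,dz+\int_{|k|>R}(f_\theta m_-)(k)\,dk-2i\iint_\Omega F_\theta\,\overline m\,d^2z\right).}\tag{17}$$
The integrals converge absolutely. By Stokes' formula,
$$w=\lim_{N\to\infty}\frac3{2\pi}\oint_{|z|=N}m\,dz\qquad\text{(clockwise)}.\tag{18}$$

**Proposition 6.** *The function $w$ is real, every $\partial^\alpha w$ is continuous, and $w|_{t=0}=w_0$. The function $u=w_x$ satisfies (1) with $w_y,w_{yy}$ in place of $\partial_x^{-1}u_y,\partial_x^{-1}u_{yy}$.*

**Proof.** Reality follows from (18) and $m=m^*$. At $t=0$, the function $e_{-z}\Psi^0$ lies in $1+\mathcal N$ by (6), (7) and (14), and it solves the problem by Sec. II B. So it equals $m$, and (6) and (18) give $w=w_0$.

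Now cut $F$ off to $|z|<N$ and $f$ to $|k|,|l|<N$, where $N>R$. The symmetries and the positivity of $J$ are preserved, so Proposition 5 still holds.

Derivatives in $p$ multiply $F_\theta$ by powers of $z_1$ and $\operatorname{Re}z^3$, and $f_\theta$ by powers of $k-l$ and $k^3-l^3$. These factors are absorbed by (7) and (14). Hence the truncated $\mathcal{KC}$ and $\mathcal K1$ converge in norm as $N\to\infty$, with all $p$-derivatives and locally uniformly in $(x,y,t)$. The same then holds for $w$. It is enough to prove the equation for truncated data and to pass to the limit in its time-integrated form.

For truncated data, $m$ is smooth in $(x,y,t)$ and holomorphic in $|z|>N$. By (18), $\Psi=We^{i\theta}$ there, with the pseudodifferential operator $W=1-\frac w3\partial_x^{-1}+\cdots$. Put $\mathcal L=W\partial_xW^{-1}$ and $P_n=(\mathcal L^n)_+$. The functions
$$(\partial_y+P_3)\Psi,\qquad(\partial_t+9P_5)\Psi$$
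satisfy (16) and equal $e^{i\theta}O(1/z)$. They vanish by Proposition 5. Hence $[\partial_y+P_3,\partial_t+9P_5]=0$ and $W_y=(\mathcal L^3)_-W$.

Let $\Psi'$ be the solution at $(x',y,t)$. By (13) and Lemma 3, the integral of $\Psi(z)\Psi'(-z)$ over the upper half of $|z|=2N$, from left to right, equals $B_{(-2N,2N)}(J\Psi_-,\Psi'_-)$. By (14) this is symmetric in $\Psi,\Psi'$. The substitution $z\mapsto-z$ on the lower half then gives
$$\oint_{|z|=2N}\Psi(z)\Psi'(-z)\,dz=0 .$$
The residue lemma of Sato theory [16] states that this identity, for all $x,x'$, implies $(WW^{\rm t})_-=0$, where $W^{\rm t}$ is the formal transpose. Thus $WW^{\rm t}=1$, and $P_3,P_5$ are antisymmetric. Consequently
$$\mathcal L^3=\partial_x^3+u\partial_x+\tfrac12u_x-\tfrac13w_y\partial_x^{-1}+\cdots,$$
and taking the power $5/3$ gives
$$9P_5=9\partial_x^5+15u\partial_x^3+\tfrac{45}2u_x\partial_x^2+\big(\tfrac{35}2u_{xx}+5u^2-5w_y\big)\partial_x+5u_{xxx}+5uu_x-\tfrac52u_y .$$
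This is the Lax pair of [9,14]. The coefficient of $\partial_x$ in the commutator is the required equation. ∎

## III. Decay and general Schwartz data

The kernels on $S$ in the equation for $m$ grow exponentially in $p$, and they need not stay bounded as $j\to\infty$. The estimates below avoid using their size. Fix $t_0$ and let $|t|\le t_0$. Constants may depend on $t_0$, but not on $p$ or $j$.

### A. An estimate across the exceptional region

Put $R'=3R/4$. The next proof uses the primitive of a product of eigenfunctions as a Cauchy kernel. This is the Cauchy–Baker–Akhiezer kernel of Grinevich and Orlov, also called the Cauchy–Jost function [17].

**Lemma 7.** *Let $\Phi\in H^2(D_\pm)$ and $\Theta=E_\pm\Phi$. For every $p$ and every $\zeta\in D_\pm$ with $|\zeta|=R'$,*
$$|\Theta(\zeta)e_{-\zeta}(p)|\le\frac C{|\zeta_2|}\Big(\|\Theta(z)e_{-z}(p)\|_{L^2(S_\pm)}+\|\Phi\|_{L^2(I)}\Big).$$

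**Proof.** We treat $D_+$. For $D_-$ the signs of $\delta$ and of the rays below are reversed. By continuity we may assume $\zeta_1\ne0$. Let $\mathcal A=\{z\in D_+:|z|>R/2\}$, and let $S'$ be its inner arc.

*The kernel.* If $L\phi=L\phi'=0$, the form
$$\omega(\phi,\phi')=\phi\phi'\,dx-(\phi_{xx}\phi'-\phi_x\phi'_x+\phi\phi'_{xx}+u_0\phi\phi')\,dy$$
is closed. Put $d=\delta(\zeta)-\delta(z)$, and note that
$$\delta(z)=(z_2,\ 3|z|^2z_2-4z_2^3).\tag{19}$$
On $\overline{\mathcal A}$ the vector $d$ vanishes only at $\zeta$ and $-\bar\zeta$, and both zeros are nondegenerate. By (6), $\omega(\psi(\zeta),\psi(-z))$ is $O(e^{-d\cdot q})$ at a point $q\in\mathbb R^2$.

Let $\Xi(z)$ be the integral of this form along a ray from $p$ in a direction $\nu$ with $\nu\cdot d>0$. It does not depend on $\nu$, since the form is closed. Choosing $\nu=d/|d|$ gives
$$|\Xi(z)|\le C\,|e_\zeta(p)e_{-z}(p)|/|d|.\tag{20}$$
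For the free operator the form is the differential of $e_\zeta e_{-z}/(i(\zeta-z))$. So the decay in Lemma 2 gives
$$\Xi(z)=e_\zeta(p)e_{-z}(p)\Big(\frac1{i(z-\zeta)}+o(|d|^{-1})\Big)\qquad(d\to0).$$
Locally one ray serves for both $z$ and $-\bar z$. Hence $\Xi$ satisfies the same $\bar\partial$ equation as $\psi(-z)$. Apply (13) to $\mathcal A$ with small discs about $\zeta$ and $-\bar\zeta$ removed. In the limit,
$$2\pi\Theta(\zeta)=\int_{\partial\mathcal A}\Theta\,\Xi\,dz .$$

*The outer arc and the real segments.* There $|d|\ge c\zeta_2$, by (19). On the real segments, $\|\Theta\|_{L^2}\le C\|\Phi\|_{L^2(I)}$ by (7). So (20) gives the required bound for these parts.

*The inner arc.* Take $\nu=(12\zeta_2^2-\frac34R^2,\,1)$. The function $\tau\mapsto\frac34R^2\tau-4\tau^3$ is concave for $\tau\ge0$. Comparing it with its tangent at $\zeta_2$ and using (19), we get
$$\nu\cdot d\ge\tfrac{15}{16}R^2\zeta_2\qquad(z\in S').$$
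So one ray serves for the whole arc. The contribution of $S'$ is the integral along this ray of $\omega(\psi(\zeta),Q)$, where $Q=B_{S'}(\Theta,\psi)$. By (13) and Lemma 3,
$$Q=\int_I\Phi(k)\psi_{R-i0}(-k)\,dk-\int_{R/2<|k|<R}\Theta(k)\psi_{-k-i0}(-k)\,dk .$$
Only real matched pairs occur here. Hence $|\partial^\alpha Q|\le C_\alpha\|\Phi\|_{L^2(I)}$ on all of $\mathbb R^2$.

At the ends of $S'$ we have $\delta(z)=0$, so $\nu\cdot\delta(\zeta)\ge c\zeta_2$. Thus $\psi(\zeta)$ decays along the ray at rate at least $c\zeta_2$. The contribution of $S'$ is therefore at most $C\zeta_2^{-1}|e_\zeta(p)|\,\|\Phi\|_{L^2(I)}$. ∎

### B. Uniform bounds

For $n\in\mathcal N$ put
$$|||n|||=\|n\|_{L^4(\Omega)}+\|n_+\|_{L^2(\mathbb R)}+\|n_-\|_{L^2(\mathbb R)}+\|n^o\|_{L^2(S)} .$$

**Lemma 8.** *If $n=n^*\in\mathcal N$ and $\Phi_\pm=\Phi_\pm^*\in H^2(D_\pm)$, then $|||n|||\le C\varepsilon$, where*
$$\begin{aligned}\varepsilon={}&\|\bar\partial n-F_\theta\bar n\|_{L^{4/3}(\Omega)}+\|n_+-(1+f_\theta)n_-\|_{L^2(\mathbb R)}\\&+\sum_\pm\Big(\|n^o-e^{-i\theta}E_\pm\Phi_\pm\|_{L^2(S_\pm)}+\|n_\pm-e^{-i\theta}\Phi_\pm\|_{L^2(I)}\Big).\end{aligned}$$

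**Proof.** Otherwise there is a sequence of $j,p,t,n,\Phi_\pm$ with $|||n|||=1$ and $\varepsilon\to0$. The computation in Proposition 5, with the errors retained, gives $c\|n_-\|_2^2\le C\varepsilon$. Hence $n_\pm\to0$ in $L^2(\mathbb R)$ and $\Phi_\pm\to0$ in $L^2(I)$.

Let $O=\{|z|>R',\ z_2>0\}$. Define $v=n$ on $\Omega_+$ and $v=e^{-i\theta}E_+\Phi_+$ on the rest of $O$. Then:

- $\bar\partial v-\beta v\to0$ in $L^{4/3}(O\setminus S_+)$, for some $\beta$ with $|\beta|\le|F|$;
- the jump of $v$ on $S_+$ and its boundary values on $|k|>R'$ tend to $0$ in $L^2$;
- $|v|\le C/z_2$ on the arc $|z|=R'$, by Lemma 7.

Put $\tilde v=e^{-\sigma}(1-R'^2/z^2)v$ in $O$, with $\sigma$ as in (15), and $\tilde v=0$ elsewhere. On the arc we have $|1-R'^2/z^2|=2z_2/R'$, so $\tilde v$ is uniformly bounded there. The Cauchy–Green formula gives
$$\tilde v=v_1+\mathcal C\rho,\qquad\|\rho\|_Y\to0,$$
where $v_1$ is the Cauchy integral of $\tilde v$ over the arc.

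The functions $v_1$ form a normal family on the complement of the arc, which is connected. They tend to $0$ in the lower half-plane, because $\tilde v=0$ there. By Vitali's theorem they tend to $0$ uniformly on $S$. Therefore $n^o\to0$ in $L^2(S_+)$, and likewise in $L^2(S_-)$.

Finally, (15) and the Cauchy–Green formula in $\Omega_\pm$ give $n\to0$ in $L^4(\Omega)$. This contradicts $|||n|||=1$. ∎

Apply Lemma 8 to $n=\partial^\alpha(m-1)$ and $\Phi_\pm=\partial^\alpha\Psi|_{D_\pm}$. The relations (16) do not involve $p$, so $\partial^\alpha\Psi$ satisfies them too. By Leibniz' rule, (7) and (14),
$$\varepsilon\le C_\alpha\Big(1+\sum_{|\alpha'|<|\alpha|}|||\partial^{\alpha'}(m-1)|||\Big).$$
Induction on $|\alpha|$ and formula (17) now give
$$|||\partial^\alpha(m-1)|||\le C_\alpha,\qquad|\partial^\alpha w|\le C_\alpha.\tag{21}$$

### C. Decay and passage to the limit

**Lemma 9.** *As $|p|\to\infty$, $\partial^\alpha w\to0$ uniformly in $j$ and $|t|\le t_0$.*

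**Proof.** By (21) and interpolation on unit discs, it suffices to treat $w$. Take any sequence of $(j,p,t)$ with $|p|\to\infty$. After passing to a subsequence, $t\to t_1$, and $j$ is constant or tends to infinity. By (5), $F$ and $f$ then converge pointwise, under the bounds (7) and (14). We show that each term of (17) tends to $0$ along a further subsequence.

*The area term.* By (21), $m-1$ is bounded in $L^4(\Omega)$ and $\bar\partial m$ is bounded in $L^{4/3}(\Omega)$. So a subsequence of $m$ converges in $L^2_{\rm loc}(\Omega)$, and $F\overline m$ converges in $L^1(\Omega)$. Now apply (8).

*The line term.* For any fixed bounded $\phi$, the integral $\int\phi(k)f_\theta(k,l)\,dk$ tends to $0$ for each $l$, by (8). It is bounded by $C\langle l\rangle^{-2}$, so it tends to $0$ in $L^1\cap L^2$. With (21) this gives
$$\int\phi\,(f_\theta m_-)\,dk\to0.\tag{22}$$

*The circle term.* Fix $\tau\in\mathbb R$. Apply Lemma 3 to $\Psi$ at $(p,t)$ and $\Psi^0$ at $p+(\tau,0)$, in both orders, and subtract. By Lemma 2, the values of $e_{-z}\Psi^0$ that occur tend to $1$ pointwise and boundedly. With $\phi_\tau=e^{-i\tau z-9it_1z^5}$, we obtain from (21) and (22)
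$$\int_Sm^o\phi_\tau\,dz=\int_I(m_+-m_-)\phi_\tau\,dk+o(1)\to0 .$$
The closed span of the $\phi_\tau$ in $C(S)$ contains every $z^ne^{-9it_1z^5}$ with $n\ge0$, and hence the constant $1$. Since $m^o$ is bounded in $L^2(S)$, it follows that $\int_Sm^o\,dz\to0$. ∎

**Proof of the Theorem.** By Lemma 9, $w_y=\partial_x^{-1}u_y$ and $w_{yy}=\partial_x^{-1}u_{yy}$ as improper integrals. With Propositions 5 and 6, this proves the theorem for compactly supported data.

For general $w_0\in\mathcal S$, let $w^{(j)}$ be the solutions for the truncated data. By (21) and the equation, $|w^{(j)}_{xt}|\le C$. Given $\epsilon>0$, Lemma 9 gives $x_0$ such that $|w^{(j)}|\le\epsilon$ for $|x|\ge x_0$. Integrating in $x$,
$$|w^{(j)}(p,t)-w^{(j)}(p,t')|\le2\epsilon+2Cx_0|t-t'| .$$
So the $w^{(j)}$ are equicontinuous. By (21) and interpolation, so are all $\partial^\alpha w^{(j)}$.

A diagonal subsequence therefore converges locally uniformly on $\mathbb R^3$, with all space derivatives. The limit $w$ has initial value $w_0$ and inherits the decay of Lemma 9. It satisfies the equation of Proposition 6 in time-integrated form, with a continuous integrand. Hence $u=w_x$ is $C^1$ in $t$, and the decay identifies that equation with (1). ∎

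## IV. Conclusion

The spectral data of the CKP equation consist of a $\bar\partial$ coefficient, a positive jump operator on the real axis, and a pair of mutually dual Volterra operators on a circle around the exceptional points. Positivity and duality make the inverse problem solvable at every point of space-time. As a result, Eq. (1) has a global decaying solution for every real Schwartz datum with zero mean in $x$.

Uniqueness for the Cauchy problem in this class is not proved here. For data without compact support, the solution is obtained as a subsequential limit of the solutions (17). Uniqueness and the long-time behaviour are natural next questions.
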